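# A short proof of well-posedness for the compressible Stokes system with general pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlenk proved that the compressible Stokes system on the torus, with a non-monotone pressure and a bounded initial density, has a unique global bounded weak solution. We give a short elementary proof. The Jacobian of the flow solves a closed ordinary differential equation with a maximum principle. The velocity is then a fixed point of an explicit integral operator, and one pair of $L^1$ estimates gives both existence and uniqueness. The proof also removes the growth condition on the pressure.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge1$. Integrals without a domain and the norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ are over $\mathbb T^d$. A subscript $t$ denotes the value at time $t$, and a dot denotes a time derivative. We study

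$$
\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \operatorname{div}u=p(\varrho)-\int p(\varrho),\qquad u=\nabla\phi. \tag{1}
$$

A *bounded weak solution* on $[0,T]$ with datum $\varrho_0$ consists of a bounded $\varrho\ge0$ and an integrable $u$ such that the last two equations hold in distributions for a.e. $t$, and

$$
\int_0^T\!\!\int\varrho\,(\partial_t\varphi+u\cdot\nabla\varphi)=-\int\varrho_0\varphi_0 \tag{2}
$$

for all smooth $\varphi$ vanishing near $t=T$. By mollification, (2) then holds for Lipschitz $\varphi$ vanishing near $t=T$.

### Previous results

Lions [9] proved existence of weak solutions of the compressible Stokes system for power-law pressures. Bresch and Jabin [2] treated non-monotone pressures of power growth, for a variant of the system. Bresch, Mucha and Zatorska [3] used Lagrangian coordinates to construct solutions of a two-fluid version.

Existence together with uniqueness for bounded data is due to Szlenk [15, Theorem 1.1]. She assumes that $p$ is $C^1$, unbounded, and satisfies

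$$
-C\le p(s)\le C\Big(s\int_{\bar\varrho}^{s}\frac{p(r)}{r^2}\,dr+C_1s+C_2\Big). \tag{3}
$$

She proves that for every $0\le\varrho_0\in L^\infty$ there is a unique global weak solution with $\varrho,u,\operatorname{div}u\in L^\infty([0,\infty)\times\mathbb T^d)$ and $\nabla u\in L^\infty([0,\infty);BMO)$.

I know of no other proof of this theorem. The closest recent work is that of Pescatore and Violini [13] on uniqueness for the two-dimensional compressible Navier–Stokes equations. They compare flows and Jacobians using relative energy, $H^{-1}$ estimates and maximal functions.

### The result

**Theorem.** *Let $p:[0,\infty)\to\mathbb R$ be locally Lipschitz. Let $0\le\varrho_0\le R$, where $R>0$ satisfies*

$$
p(R)=\max_{[0,R]}p, \tag{4}
$$

*and put $M=p(R)-\min_{[0,R]}p$. Then (1) has a global weak solution with*

$$
0\le\varrho\le R,\qquad |\operatorname{div}u|\le M,\qquad \|u_t\|_\infty+\|\nabla u_t\|_{BMO}\le C_dM
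$$

*for a.e. $t\geq 0$. On every interval $[0,T]$ it is the only bounded weak solution with datum $\varrho_0$.*

**This contains Szlenk's theorem.** Her pressures are unbounded and bounded below, so $\sup p=\infty$. Given $\varrho_0$, choose $b$ with $p(b)>\max_{[0,\|\varrho_0\|_\infty]}p$, and let $R$ be a maximum point of $p$ on $[0,b]$. Then $R>\|\varrho_0\|_\infty$ and (4) holds. Her conclusion therefore holds for every locally Lipschitz $p$ with $\sup p=\infty$, without either inequality in (3).

### What is new

The main simplification is to write the velocity as

$$
u_t(x)=\int K\big(x-X_t(y)\big)\,\dot J_t(y)\,dy,
$$

where $K$ is the gradient of the Green function, $X$ is the flow and $J$ is its Jacobian. The weight $\dot J$ is bounded and can be computed without knowing $X$. It therefore plays the role of the initial vorticity in the two-dimensional Euler equations. The second simplification is the choice (4) of a barrier for the density.

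| Step | Proof in [15] | Proof here |
|---|---|---|
| Density bound | Energy estimate and (3) | The mean pressure is at most $p(R)$ |
| Uniqueness | Interpolating family of flows, John–Nirenberg inequality, a logarithmic inequality from $\mathcal H^1$–$BMO$ duality | The two estimates of Lemma 4 |
| Existence | Regularized problem, $W^{2,p}$ and logarithmic Sobolev estimates, Aubin–Lions compactness, Crippa–De Lellis stability | The same two estimates |

Several ingredients are borrowed. The reduction to a closed Lagrangian equation comes from [3, 15]. A barrier argument and a weak form of the velocity formula also appear in [15]. Comparing flows in $L^1$ is the method of Marchioro and Pulvirenti [10] for Yudovich's theorem; see also [5, 7]. The convergence argument for the iteration is the usual one for Osgood equations [1, Chapter 3]. In the smooth setting, constructing a flow with prescribed Jacobian goes back to Moser [12], and the version with gradient velocities appears in Modin [11].

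## 2. Classical tools

**Osgood's lemma.** Let $\omega(s)=s\log(e+1/s)$, with $\omega(0)=0$. This function is continuous, increasing and concave, and $\int_0^1ds/\omega(s)=\infty$. Suppose that a bounded measurable $\delta\ge0$ satisfies

$$
\delta(t)\le a+C\int_0^t\omega(\delta(s))\,ds\qquad(0\le t\le T).
$$

For $a>0$ the right side $z$ obeys $\dot z\le C\omega(z)$, so $\int_a^{z(t)}ds/\omega(s)\le CT$. Hence $\sup\delta\to0$ as $a\to0$ with $C,T$ fixed, and $\delta\equiv0$ if $a=0$.

**The kernel.** Let $G$ be the Green function of the torus, $\Delta G=\delta_0-1$, and let $K=\nabla G$. Write $|x|$ for the distance from $x$ to $0$ in $\mathbb T^d$. The function $G$ is smooth away from $0$, and near $0$ it differs from the Newtonian potential by a smooth function. Thus $|K(x)|\le C_d|x|^{1-d}$ and $|\nabla K(x)|\le C_d|x|^{-d}$. It follows that

$$
\int|K(x+h)-K(x)|\,dx\le C_d\,\omega(|h|). \tag{5}
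$$

Indeed, the region $|x|\le2|h|$ contributes at most $C_d|h|$, and elsewhere the integrand is at most $C_d|h||x|^{-d}$.

If $f$ is bounded and has mean zero, then $u=K*f$ is the unique gradient field with divergence $f$. Since $K\in L^1$, and by (5),

$$
\|u\|_\infty\le C_d\|f\|_\infty,\qquad |u(x)-u(x')|\le C_d\|f\|_\infty\,\omega(|x-x'|). \tag{6}
$$

We also quote the classical Calderón–Zygmund bound

$$
\|\nabla u\|_{BMO}\le C_d\|f\|_\infty. \tag{7}
$$

It follows from the $L^\infty\to BMO$ boundedness of $\nabla^2\Delta^{-1}$ on $\mathbb R^d$ [14, Chapter IV] by cutting off the potential $G*f$. We use (7) only to read off the last bound in the Theorem.

**Flows.** Fix $T>0$. For $A>0$, let $\mathcal U_A$ be the set of integrable vector fields $u$ on $(0,T)\times\mathbb T^d$ such that $u_t$ is a gradient for a.e. $t$ and $|\operatorname{div}u|\le A$. Both conditions pass to limits in distributions, so $\mathcal U_A$ is closed in $L^1((0,T)\times\mathbb T^d)$. Put $\mathcal U=\bigcup_A\mathcal U_A$.

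We represent $u\in\mathcal U_A$ as $u_t=K*f_t$, where $f=\operatorname{div}u$ is Borel, $|f|\le A$, and every $f_t$ has mean zero. By (6), Carathéodory's existence theorem and Osgood's lemma, the equation $\dot x=u_t(x)$ is uniquely solvable forwards and backwards in time, with continuous dependence on the data. It defines a flow of homeomorphisms $X^u_t$ with $X^u_0=\mathrm{id}$. Set

$$
J^u_t=\exp\int_0^t(\operatorname{div}u_s)\circ X^u_s\,ds,\qquad \varrho^u_t=\frac{\varrho_0}{J^u_t}\circ(X^u_t)^{-1}.
$$

Then $e^{-At}\le J^u_t\le e^{At}$.

**Lemma 1.** *Let $u\in\mathcal U$ and $\varrho_0\in L^\infty$.*

*(a) For every $t$ and every $g\in L^1(\mathbb T^d)$,*

$$
\int(g\circ X^u_t)\,J^u_t=\int g. \tag{8}
$$

*(b) The function $\varrho^u$ is the only bounded solution of (2), of any sign. For every smooth $\varphi$ it satisfies*

$$
\int_0^T\!\!\int\varrho^u(\partial_t\varphi+u\cdot\nabla\varphi)=\int\varrho^u_T\varphi_T-\int\varrho_0\varphi_0. \tag{9}
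$$

These linear facts are standard, even for Sobolev fields [4, 6]. Section 5 gives a direct proof. By (8), $X^u_t$ and its inverse preserve null sets, so we may compose almost-everywhere identities with either map.

## 3. The Jacobian

Fix a Borel representative of $\varrho_0$ with values in $[0,R]$. Consider the equation

$$
\dot J=F(J),\quad J_0=1,\qquad\text{where}\quad F(J)=J\Big(p(\varrho_0/J)-\int J\,p(\varrho_0/J)\Big). \tag{10}
$$

Since $p$ is locally Lipschitz, for each $c\in(0,1)$ we have the pointwise bound

$$
|F(J)-F(\tilde J)|\le C_c\big(|J-\tilde J|+\|J-\tilde J\|_1\big)\qquad\text{if } c\le J,\tilde J\le1/c. \tag{11}
$$

**Lemma 2.** *Equation (10) has a global solution, $C^1$ in time with values in the bounded Borel functions, such that*

$$
\int J_t=1,\qquad e^{-Mt}\le J_t\le e^{Mt},\qquad|\dot J_t|\le Me^{Mt},\qquad\varrho_0/J_t\le R. \tag{12}
$$

*Proof.* First replace $p$ by $q(s)=p(\min\{s,R\})$. By (4), $q$ takes values in $[p(R)-M,\,p(R)]$. The bound (11) holds for $q$ too. So the Picard–Lindelöf theorem, in the supremum norm, gives a maximal solution in the open set $\{\inf J>0\}$.

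Let $m(t)=\int J_t\,q(\varrho_0/J_t)$. Then $\frac d{dt}\int J=m\,(1-\int J)$, so $\int J\equiv1$. Thus $m$ is an average of values of $q$, and therefore

$$
m\le p(R),\qquad|\dot J|\le MJ.
$$

This gives the second and third assertions of (12), and shows that the solution is global.

Fix $y$. Whenever $J_t(y)<\varrho_0(y)/R$, we have $\dot J_t(y)=J_t(y)\,(p(R)-m(t))\ge0$. Since $J_0(y)=1\ge\varrho_0(y)/R$, the function $J_t(y)$ never falls below $\varrho_0(y)/R$. So the truncation is never active, and $J$ solves (10). ∎

From now on $J$ denotes this solution. It is constructed from $\varrho_0$ and $p$, without reference to any velocity.

## 4. The velocity

For $u\in\mathcal U$ define

$$
(\Phi u)_t(x)=\int K\big(x-X^u_t(y)\big)\,\dot J_t(y)\,dy.
$$

By (8), $(\Phi u)_t=K*h_t$, where $h_t=(\dot J_t/J^u_t)\circ(X^u_t)^{-1}$. The function $h$ is bounded, and $\int h_t=\int\dot J_t=0$ by (8) and (12). Hence $\Phi u\in\mathcal U$, and

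$$
(\operatorname{div}\Phi u)\circ X^u=\dot J/J^u. \tag{13}
$$

**Lemma 3.** *The bounded weak solutions on $[0,T]$ are exactly the pairs $(\varrho^u,u)$ with $u\in\mathcal U$ and $\Phi u=u$. For each of them, $J^u_t=J_t$ a.e., for every $t$.*

*Proof.* A bounded weak solution has bounded $\operatorname{div}u$, so $u\in\mathcal U$. For $u\in\mathcal U$, Lemma 1(b) says that the continuity equation is equivalent to $\varrho=\varrho^u$. For the remaining equation, with all identities understood a.e.,

$$
\operatorname{div}u=p(\varrho^u)-\int p(\varrho^u)
\iff\dot J^u=F(J^u)
\iff J^u=J
\iff u=\Phi u.
$$

For the first equivalence, compose with $X^u$ and multiply by $J^u$. Then use $(\operatorname{div}u)\circ X^u=\dot J^u/J^u$, together with $\int p(\varrho^u)=\int J^up(\varrho_0/J^u)$, which follows from (8).

The second equivalence is uniqueness for (10). If $\dot J^u=F(J^u)$, then (11) gives $\|J^u_t-J_t\|_1\le C\int_0^t\|J^u_s-J_s\|_1\,ds$ for every $t$, and Gronwall's lemma applies.

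For the third, $J^u$ and $J$ are Lipschitz in time and start from $1$, so they agree if and only if $\dot J^u=\dot J$. By (13) this means $\operatorname{div}u=\operatorname{div}\Phi u$, and a gradient field is determined by its divergence. ∎

**Lemma 4.** *Let $u,v\in\mathcal U_A$ and $\delta(t)=\int|X^u_t-X^v_t|$. There is a constant $C=C(d,A,M,T)$ such that*

$$
\|(\Phi u)_t-(\Phi v)_t\|_1\le C\,\omega(\delta(t)), \tag{14}
$$

$$
\delta(t)\le C\int_0^t\big(\omega(\delta(s))+\|u_s-v_s\|_1\big)\,ds. \tag{15}
$$

*Proof.* By Jensen's inequality, $\int\omega(|X^u_t-X^v_t|)\le\omega(\delta(t))$. So Fubini's theorem, (12) and (5) give

$$
\|(\Phi u)_t-(\Phi v)_t\|_1\le Me^{MT}\iint\big|K(x-X^u_t(y))-K(x-X^v_t(y))\big|\,dx\,dy\le C\omega(\delta(t)).
$$

Next, (6) gives

$$
|X^u_t-X^v_t|\le\int_0^t\Big(C_dA\,\omega(|X^u_s-X^v_s|)+|u_s-v_s|\circ X^v_s\Big)\,ds.
$$

Integrate over $\mathbb T^d$. Use Jensen's inequality on the first term, and (8) with $J^v\ge e^{-AT}$ on the second. This proves (15). ∎

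### Proof of the Theorem

**Uniqueness.** Let $T$ be arbitrary, and let $u,v$ be the velocities of two bounded weak solutions. By Lemma 3 they are fixed points of the same map $\Phi$. Inserting (14) into (15) gives $\delta(t)\le C\int_0^t\omega(\delta)$, so $\delta\equiv0$ by Osgood's lemma. Then $u=v$ by (14), and hence $\varrho^u=\varrho^v$.

**Existence on a fixed interval.** If $M=0$, the stationary pair $(\varrho_0,0)$ is a global solution. Otherwise take

$$
A=2M,\qquad T=\frac{\log2}{3M}.
$$

For $u\in\mathcal U_A$, (12) and (13) give $|\operatorname{div}\Phi u|\le Me^{MT}e^{AT}=A$. So $\Phi$ maps $\mathcal U_A$ into itself. By (15), Osgood's lemma and (14), it is continuous on $\mathcal U_A$ for the norm of $L^1((0,T)\times\mathbb T^d)$.

Let $u^0=0$ and $u^{n+1}=\Phi u^n$, and put

$$
D_N(t)=\sup_{n,k\ge N}\int\big|X^{u^n}_t-X^{u^k}_t\big|.
$$

These functions are bounded by the diameter of the torus, and they decrease to a limit $D$. By (14) and (15),

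$$
D_{N+1}(t)\le C\int_0^t\omega(D_N(s))\,ds.
$$

Dominated convergence gives $D(t)\le C\int_0^t\omega(D)$, so $D\equiv0$. Using (14) again,

$$
\sup_{n,k>N}\int_0^T\|u^n_t-u^k_t\|_1\,dt\le C\int_0^T\omega(D_N(t))\,dt\longrightarrow0.
$$

Thus $u^n$ converges in $L^1$ to some $u\in\mathcal U_A$, and $\Phi u=u$ by continuity. By Lemma 3, $(\varrho^u,u)$ is a weak solution on $[0,T]$, and $J^u=J$. By (12), $0\le\varrho^u_t\le R$ for every $t\in[0,T]$.

**Global existence and bounds.** The datum $\varrho^u_T$ satisfies the hypothesis with the same $R$, and $T$ depends only on $M$. So we can repeat the construction on $[T,2T]$, $[2T,3T]$, and so on. Adding the identities (9) shows that the pieces form a global weak solution, with $0\le\varrho\le R$. The second equation of (1) gives $|\operatorname{div}u|\le M$, and (6) and (7) give the remaining bounds. ∎

## 5. Proof of the linear lemma

We prove Lemma 1. Let $u\in\mathcal U_A$, $f=\operatorname{div}u$ and $X=X^u$. Let $u^\varepsilon$ and $f^\varepsilon$ be spatial mollifications at scale $\varepsilon$. By (6), with $L=C_dA$,

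$$
|u^\varepsilon-u|\le L\,\omega(\varepsilon),\qquad|\nabla u^\varepsilon|\le L\,\frac{\omega(\varepsilon)}{\varepsilon}=L\log(e+1/\varepsilon). \tag{16}
$$

By (6), (16) and Osgood's lemma, the flows $X^\varepsilon$ of $u^\varepsilon$ converge uniformly to $X$.

**(a)** By Liouville's formula, (8) holds for $X^\varepsilon$ with $J^\varepsilon_t=\exp\int_0^tf^\varepsilon_s\circ X^\varepsilon_s\,ds$. In particular, $\|g\circ X^\varepsilon_t\|_1\le e^{AT}\|g\|_1$. This bound passes to $X_t$ for continuous $g$. Being an inequality between measures, it then holds for all Borel $g$. Hence, for any continuous $g$,

$$
\|f^\varepsilon_t\circ X^\varepsilon_t-f_t\circ X_t\|_1\le e^{AT}\big(\|f^\varepsilon_t-g\|_1+\|f_t-g\|_1\big)+\|g\circ X^\varepsilon_t-g\circ X_t\|_1.
$$

Letting $\varepsilon\to0$ and then $g\to f_t$ in $L^1$ shows that the left side tends to $0$. By dominated convergence in time, $J^\varepsilon_t\to J^u_t$ in $L^1$. So (8) passes to the limit for continuous $g$. Being an identity between measures, it holds for all $g\in L^1$.

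**(b)** For smooth $\varphi$, the chain rule gives

$$
\varphi_T\circ X_T-\varphi_0=\int_0^T(\partial_t\varphi+u\cdot\nabla\varphi)_t\circ X_t\,dt.
$$

Multiplying by $\varrho_0$, integrating and using (8) gives (9).

For uniqueness, let $w$ be a bounded solution of (2) with zero datum. Suppose that $w=0$ for $t<t_0$, which is vacuous when $t_0=0$. Put $t_1=\min\{T,\,t_0+1/(2L)\}$, and let $\psi\in C_c^\infty((t_0,t_1)\times\mathbb T^d)$. Define $\varphi^\varepsilon$ by

$$
\varphi^\varepsilon_t\circ X^\varepsilon_t=-\int_t^T\psi_s\circ X^\varepsilon_s\,ds.
$$

This function is Lipschitz, vanishes near $t_1$ and at all later times, and solves $\partial_t\varphi^\varepsilon+u^\varepsilon\cdot\nabla\varphi^\varepsilon=\psi$. For $t\ge t_0$, Gronwall's lemma and (16) give

$$
|\nabla\varphi^\varepsilon|\le C_\psi\,e^{(t_1-t_0)L\log(e+1/\varepsilon)}\le C_\psi\,(e+1/\varepsilon)^{1/2}.
$$

Testing (2) with $\varphi^\varepsilon$, we obtain

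$$
\Big|\int_{t_0}^{t_1}\!\!\int w\psi\Big|=\Big|\int_{t_0}^{t_1}\!\!\int w\,(u^\varepsilon-u)\cdot\nabla\varphi^\varepsilon\Big|\le C\,\omega(\varepsilon)\,(e+1/\varepsilon)^{1/2}\longrightarrow0.
$$

So $w=0$ for $t<t_1$. Finitely many such steps cover $[0,T]$. ∎

## 6. Two remarks on the hypothesis

The first equivalence in the proof of Lemma 3 does not use (4). Hence $J^u$ solves (10) for every bounded weak solution and every locally Lipschitz $p$. Let $E\subset\mathbb T^d$ have measure $1/2$.

**Condition (4) is necessary for the bound $\varrho\le R$ to be preserved for all data.** Suppose that $p(a)>p(R)$ for some $a\in[0,R)$. Take $\varrho_0=R$ on $E$ and $\varrho_0=a$ elsewhere. Then $\dot J^u_0=(p(R)-p(a))/2<0$ on $E$, so the density immediately exceeds $R$.

**Condition (3) alone does not give a uniform bound.** The bounded pressure $p(s)=e^{-s}$ satisfies (3). For $\varrho_0=\mathbf 1_E$, the value $j(t)$ of $J^u_t$ on $E$ solves

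$$
\dot j=-j\,(1-j/2)\,(1-e^{-1/j}),\qquad j(0)=1.
$$

Thus $j\to0$, and the density $1/j$ on $X^u_t(E)$ tends to infinity. So the unboundedness assumption in [15] cannot simply be dropped, whereas (3) can be once $\sup p=\infty$.
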